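# Long-range coherence across the mean-field phase diagram of the 1D Bose gas in a disorder potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-range decay of the one-body density matrix of the disordered 1D Bose gas in extended Bogoliubov theory, for arbitrary amplitude and correlation length of a Gaussian potential. The typical coherence decays algebraically if and only if the superfluid fraction is nonzero, and we obtain its exponent. In the Bose glass it decays as $\exp[-r^{(1-\zeta)/2\zeta}]$, where $\zeta<1$ is the exponent of the weak-link distribution. Its average over pairs of well populated points decays as $\exp[-r^{(1-\zeta)/(1+\zeta)}]$. The unrestricted average, so far used to tell the phases apart, is bounded below by a power law in both phases, because of rare resonant wells.

## I. Introduction

Disorder localizes every single-particle state in one dimension, while repulsive interactions can restore superfluidity. The resulting transition to the Bose glass [1,2] is usually identified in two ways. The superfluid fraction vanishes, and the decay of the one-body density matrix changes from algebraic to exponential.

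At weak interaction and high density, both quantities can be computed in the extended Bogoliubov theory of Mora and Castin [3]. Fontanesi, Wouters and Savona [4,5] drew the phase diagram numerically from the averaged degree of coherence. They reported an exponential decay in the glass, and a boundary consistent with that of the superfluid fraction. The method was carried over to quasiperiodic potentials [6] and to two dimensions [7].

Analytical work has concentrated on the stiffness and on the excitations. The superfluid fraction is governed by the harmonic mean of the density [8,9]. Vosk and Altman [10] argued that long barriers produce a power-law distribution of weak links, which is the starting point of the strong-disorder theories [11,12]. The phonons of chains with such links are well understood [13–15], and their scaling suggests the typical exponent found below. To our knowledge, the long-range behavior of the Mora–Castin density matrix in a random potential has not been derived.

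Here we derive it, without assuming weak disorder or an effective Josephson array. We prove the agreement between coherence and superfluidity observed in Ref. [5], for the typical coherence. We also show that the exponential law must be replaced by three different laws, depending on how the disorder is averaged.

Section II contains the model and the results. The condensate is treated in Sec. III and its fluctuations in Sec. IV. The decay laws are derived in Secs. V and VI and related to the phase diagram in Sec. VII. Section VIII concludes.

## II. Theory

We set $\hbar^2/2m=1$. The potential is Gaussian and centered, with

$$\langle V(x)V(y)\rangle=\Delta^2e^{-(x-y)^2/2\eta^2}.$$

It is the convolution of a white noise with a positive Gaussian kernel $k$. Let $g$ be the coupling constant and $\rho_0$ the condensate density, and write $n=\phi^2=g\rho_0$. The Gross–Pitaevskii equation reads

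$$-\phi''+(V-\mu)\phi+\phi^3=0,\qquad\phi>0.\tag{1}$$

On a ring of length $L$, we express the real Bogoliubov modes through $\theta_j=(u_j-v_j)/\phi$ and $\sigma_j=(u_j+v_j)/\phi$. With $\mathcal Lh=(nh')'/n$, they obey

$$-\mathcal L\theta_j=E_j\sigma_j,\qquad(-\mathcal L+2n)\sigma_j=E_j\theta_j,\qquad\int n\theta_i\sigma_j=\delta_{ij}.\tag{2}$$

Set $w_j=v_j/\phi=(\sigma_j-\theta_j)/2$. The normalized one-body density matrix at zero temperature is [3,5]

$$\gamma(r)=e^{-g\Gamma(0,r)/2},\qquad\Gamma(x,y)=\sum_j[w_j(x)-w_j(y)]^2.\tag{3}$$

Orthogonalizing $v_j$ to the condensate adds a constant to $w_j$ and leaves $\Gamma$ unchanged.

We let $L\to\infty$ at fixed $\mu$ and $r$. All our bounds on $\Gamma$ are uniform in $L$ and involve only a bounded window of the condensate. They hold for both the upper and the lower limit of $\Gamma$, so we do not distinguish the two.

The averaged degree of coherence of Ref. [5] is $g_1(r)=\langle\gamma(r)\rangle$. We call a point $x$ *regular* if $1/Q<n<Q$ on $[x-1,x+1]$. We write $g_1^Q(r)$ for the average of $\gamma(r)$ times the indicator that $0$ and $r$ are both regular.

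With the interaction energy $U=\langle n\rangle$, we define

$$n_s=\langle1/n\rangle^{-1},\qquad\kappa=\frac{dU}{d\mu},\qquad K=\frac\pi g\sqrt{2n_s\kappa}.$$

The superfluid fraction is $n_s/U$ [8,9], and $K$ is the hydrodynamic Luttinger parameter [16]. The weak-link exponent $\zeta\in(0,\infty)$ is defined in Appendix A. One has $n_s>0$ if $\zeta>1$, and $n_s=0$ if $\zeta<1$.

For all $\Delta,\eta,g>0$ and all $\mu$, we prove the following as $r\to\infty$.

**(A) Typical coherence.** In probability, $g\Gamma(0,r)/\ln r\to1/K$, the limit being infinite if $n_s=0$. If $\zeta<1$, then in probability

$$\frac{\ln\Gamma(0,r)}{\ln r}\to\frac{1-\zeta}{2\zeta}.$$

**(B) Average over regular points.** Fix $Q$ large enough. If $n_s>0$, then $g_1^Q=r^{-1/2K+o(1)}$. If $n_s=0$, then $g_1^Q$ decays faster than any power. If $\zeta<1$, then

$$g_1^Q(r)=\exp\left[-r^{\beta+o(1)}\right],\qquad\beta=\frac{1-\zeta}{1+\zeta}.$$

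**(C) Unrestricted average.** In both phases there is a finite $C$ such that

$$r^{-C}\le g_1(r)\le r^{-1/(2K+2/\zeta)+o(1)}.$$

We use four standard properties of Gaussian fields. Below, $c$ and $C$ are positive constants independent of $r$ and $L$.

- **G1.** Increasing functionals of $V$ are positively correlated [17].
- **G2.** Symmetric convex events are positively correlated [18].
- **G3.** If $h=k*\hat h$, then $P(V+h\in\mathcal E)\le P(\mathcal E)^{1-\epsilon}e^{\|\hat h\|^2/2\epsilon}$ for $0<\epsilon<1$. This is the Cameron–Martin formula [19] combined with Hölder's inequality. A plateau of unit height and length $\ell\ge1$ can be produced with $\|\hat h\|^2\le C\ell$.
- **G4.** A $\Lambda$-Lipschitz functional of the white noise deviates from its mean by $u$ with probability at most $2e^{-u^2/2\Lambda^2}$ [19].

By G4, local suprema of $|V|$ have Gaussian tails. Cutting off $k$ at distance $\ln r$ gives a field $V_0$ with dependence range $2\ln r$. Again by G4, $|V-V_0|\le1/r$ on $[-r^2,r^2]$, except with probability $e^{-r}$.

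## III. Ground state and weak links

A subsolution $\phi_1$ of Eq. (1) lies below a positive supersolution $\phi_2$ on an interval if it does so at the ends. Indeed, $[\phi_2^2(\phi_1/\phi_2)']'\ge\phi_1\phi_2(\phi_1^2-\phi_2^2)$ excludes a maximum of the ratio above one.

Let $m(x)=1+\sup_{|y-x|\le2}|V(y)-\mu|$ and $z=\phi'/\phi$. We compare $\phi(y)$ with the supersolution $\sqrt{8m}/[1-(y-x)^2]$. We then use that the solution of $z'=V-\mu+n-z^2$ stays finite. This gives

$$n\le8m,\qquad|z|\le C\sqrt m,\qquad|z'|\le Cm.\tag{4}$$

Fix a smooth bump $\chi\ge0$ supported in $[-\frac12,\frac12]$, with $\int\chi^2=1$, and let $\chi_i$ be its translate to the $i$-th unit cell. We call a cell *deep* if

$$X_i=\int[\chi_i'^2+(V-\mu)\chi_i^2]<-1.$$

The operator $A=-\partial^2+V-\mu+n$ is nonnegative, so $n\ge1$ somewhere in every deep cell. An interval of length $\ell$ contains a deep cell except with probability $Ce^{-c\ell}$. This follows from G4 applied to $\sum_i(-1-X_i)_+$, whose mean is of order $\ell$ and whose Lipschitz constant is $O(\sqrt\ell)$.

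Equation (1) has a unique positive solution on the line. The Dirichlet solutions on $[-M,M]$ increase with $M$ to a minimal positive solution, and the largest solutions decrease to a maximal one. Their Wronskian is stationary and nondecreasing, hence constant, which forces them to coincide. It follows that $n$ is stationary, decreasing in $V-\mu$, and the locally uniform limit of the ring solutions.

We also need a quantitative law of large numbers. Let $f$ be a bounded continuous functional of $n$ on a bounded interval, and $\bar f_N$ its mean over $N$ equally spaced translates. Then

$$P(|\bar f_N-\langle f\rangle|>\epsilon)\le Ce^{-c_\epsilon N/\ln N}.\tag{5}$$

To see this, enclose $\phi$ between the Dirichlet solution for $V_0+1/N$ and the largest solution for $V_0-1/N$, on a box of size $\ln N$. Both converge to $\phi$ in probability, by uniqueness. Thus $f$ lies between two bounded functionals of range $O(\ln N)$ whose means tend to $\langle f\rangle$. Hoeffding's inequality, applied to $O(\ln N)$ independent subfamilies, gives Eq. (5).

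Weak links are measured by the resistance $R(x,y)=\int_x^y dx'/n(x')$. In Appendix A we show that

$$P(R(0,1)>t)\le t^{-\zeta+o(1)},\qquad P(0\text{ not regular})\le Q^{-\zeta+o(1)}.\tag{6}$$

We also show that for $t=r^a$ with $0<a<1/\zeta$, small $\epsilon>0$ and large $r$,

$$P\left(R(0,r)<r^{1-\epsilon}t^{1-\zeta}\right)\le\exp\left(-r^{1-\epsilon}t^{-\zeta}\right).\tag{7}$$

These bounds imply the stated relation between $\zeta$ and $n_s$.

## IV. Phase fluctuations

We now reduce $\Gamma$ to the impedance of a transmission line. Introduce the quadratic forms

$$\mathcal A(h)=\int nh'^2,\qquad\mathcal B(s)=\int(ns'^2+2n^2s^2),\qquad\mathcal C(h)=\sup_s\Big[2\int nhs-\mathcal B(s)\Big].$$

Note that $\mathcal C(h)\le\frac12\int h^2$. By Eq. (2),

$$\mathcal A(\theta_i,\theta_j)=\mathcal B(\sigma_i,\sigma_j)=E_j\delta_{ij},\qquad\mathcal C(\theta_i,\theta_j)=\delta_{ij}/E_j.$$

Together with the constant, the $\theta_j$ form the complete set of eigenfunctions of $\mathcal A$ relative to $\mathcal C$. Hence, for a signed density $\nu$ of zero total mass, and with $\nu(h)=\int\nu h$,

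$$Z_\omega(\nu)\equiv\sup_h\frac{\nu(h)^2}{\mathcal A(h)+\omega^2\mathcal C(h)}=\sum_j\frac{E_j\,\nu(\theta_j)^2}{E_j^2+\omega^2}.\tag{8}$$

Trial functions bound $Z_\omega$ from below. Upper bounds follow from the Cauchy–Schwarz inequality (Thomson's principle):

$$Z_\omega(\nu)\le\int\frac{J^2}n+\frac{\mathcal B(s)}{\omega^2}\qquad\text{whenever }\nu=ns-J'.\tag{9}$$

For regular $x$, let $s_x$ be the bump $\chi(\cdot-x)$, normalized so that $\nu_x=ns_x$ has unit mass. Then $\mathcal B(s_x)\le CQ^4$. For regular $x,y$ define

$$\Phi_\Omega=\frac2\pi\int_0^\Omega Z_\omega(\nu_x-\nu_y)\,d\omega=\sum_j\frac2\pi\arctan\Big(\frac\Omega{E_j}\Big)\,[(\nu_x-\nu_y)(\theta_j)]^2.$$

The central estimate is that, for every $\Omega>0$,

$$\tfrac12\sqrt{\Phi_\Omega}-CQ\sqrt\Omega\;\le\;\sqrt{\Gamma(x,y)}\;\le\;\tfrac12\sqrt{\Phi_\infty}+CQ.\tag{10}$$

*Lower bound.* Bessel's inequality gives

$$\sum_j\frac{[\theta_j(x)-\theta_j(y)]^2}{E_j}\le R(x,y),\qquad\sum_j\frac{\sigma_j(x)^2}{E_j}\le\sup_s\frac{s(x)^2}{\mathcal B(s)}.\tag{11}$$

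The last supremum is at most $3Q^2$ at a regular point. Since $2w_j+\theta_j=\sigma_j$, we obtain

$$\sum_j[2w_j(x)+\nu_x(\theta_j)]^2/E_j\le CQ^2.$$

Now insert in Eq. (3) the weights $\frac2\pi\arctan(\Omega/E_j)\le\min(1,\Omega/E_j)$. The triangle inequality gives the left side of Eq. (10).

*Upper bound.* It suffices to prove that at a regular point

$$\sum_j[2w_j(x)+\nu_x(\theta_j)]^2\le CQ^2.\tag{12}$$

Take a unit vector $(\alpha_j)$ with finitely many nonzero entries, and set

$$(\Theta,\Sigma,W)=\sum_j\alpha_je^{-E_jt}(\theta_j,\sigma_j,w_j).$$

Then $\int_0^\infty\mathcal A(\Theta)\,dt=\int_0^\infty\mathcal B(\Sigma)\,dt=\frac12$. Equation (2) gives

$$\partial_t\Sigma=\mathcal L\Theta,\qquad Y\equiv-\partial_tW=\mathcal LW-n\Sigma.$$

From the first relation, $\int n\Sigma^2|_{t=0}=2\int_0^\infty\mathcal A(\Sigma,\Theta)\,dt\le1$. Hence $|\nu_x(\Sigma)|\le C\sqrt Q$ at $t=0$.

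Let $\psi$ be a cutoff equal to one on $[x-\frac12,x+\frac12]$ and supported in $[x-1,x+1]$. The second relation gives

$$-\frac12\frac d{dt}\int\psi^2nW'^2=-\int n\,\psi Y\,(\psi Y+\psi n\Sigma+2\psi'W')\le\frac14\int n(\psi n\Sigma+2\psi'W')^2.$$

The right side is at most $CQ[\mathcal B(\Sigma)+\mathcal A(\Theta)]$. Integrating over $t$, we find that at $t=0$ the oscillation of $W$ on the support of $\nu_x$ is at most $CQ$. Therefore

$$|2W(x)+\nu_x(\Theta)|\le2|W(x)-\nu_x(W)|+|\nu_x(\Sigma)|\le CQ.$$

The supremum over $\alpha$ is Eq. (12).

## V. Degree of coherence

In this section $Z_\omega$ and $\Phi_\Omega$ refer to $\nu_0-\nu_r$. Taking $s=0$ or $J=0$ in Eq. (9) gives

$$Z_\omega\le\min\left[R(-1,r+1),\ CQ^4/\omega^2\right].\tag{13}$$

### Algebraic decay

For an interval $I$ let

$$\kappa_I=2\sup_s\int_I(2ns-ns'^2-2n^2s^2)\in[0,|I|].$$

We write $\kappa_I^N$ when $s$ is free at the ends, and $\kappa_I^D$ when it vanishes there. Appendix B shows that $\langle\kappa_I^{N}\rangle/|I|$ and $\langle\kappa_I^{D}\rangle/|I|$ both tend to $\kappa>0$. We divide the line into blocks $I$ of large fixed length. Replacing $s$ by $|s|$ in each block gives

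$$\mathcal C(h)\le\tfrac12\sum_I\kappa_I^N\sup_Ih^2.$$

*Lower bound on $Z_\omega$.* Fix $\bar n>n_s$ and $\epsilon>0$. We have

$$\inf_{H(0)=1}\int\left(\bar nH'^2+\tfrac12\kappa H^2\right)=\sqrt{2\bar n\kappa}.$$

Choose a smooth, compactly supported near-minimizer $H$ that equals one near the origin. Let $h_0(x)=H(\omega x)$ at the points of a grid whose spacing is a small fixed multiple of $1/\omega$. Between grid points, interpolate linearly in the variable $R(0,x)$. Then $\mathcal A(h_0)$ is the sum of $(\Delta H)^2/R$ over the grid intervals.

Apply Eq. (5) to $\kappa_I^N$ and to $\int_0^1\min(1/n,M)$ with $M$ large. Except on an event whose probability decays faster than any power of $r$, their averages are close to the means on all intervals of $[-2r,2r]$ longer than $r^{\epsilon/2}$. Since $\bar n>n_s$ absorbs the small errors,

$$\mathcal A(h_0)+\omega^2\mathcal C(h_0)\le\omega\sqrt{2\bar n\kappa}$$

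for all $C/r\le\omega\le r^{-\epsilon}$. Construct $h_r$ in the same way around $r$, and use $h_0-h_r$ in Eq. (8). In this frequency range,

$$Z_\omega\ge\frac2{\omega\sqrt{2\bar n\kappa}}.\tag{14}$$

The bound does not depend on $Q$.

*Upper bound for $n_s>0$.* Let $s_I$ be the maximizer defining $\kappa_I^D$, so that $\int ns_I=\mathcal B(s_I)=\kappa_I^D/2$. Set $\kappa_0=\langle\kappa_I^D\rangle/|I|$. Take a smooth, compactly supported $H\ge0$ with $\frac12\kappa_0\int H=1$. In Eq. (9) for $\nu_0$ we use

$$s=\alpha\,\omega\sum_IH(\omega x_I)\,s_I,$$

where $x_I$ is the center of $I$ and $\alpha$ enforces $\int ns=1$.

By the ergodic theorem, $\alpha\to1$ as $\omega\to0$. Outside $[-1,1]$, the current $|J(x)|$ is uniformly close to $\mathcal J(\omega x)$, where $\mathcal J(u)$ is the integral of $\kappa_0H/2$ from $u$ outwards. Multiplied by $\omega$, the bound (9) thus tends to

$$\int\left(\mathcal J^2/n_s+\kappa_0H^2/2\right).$$

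This integral approaches $1/\sqrt{2n_s\kappa_0}$ as $H$ approaches a multiple of $e^{-|u|\sqrt{\kappa_0/2n_s}}$. For $\omega\ge C/r$ the flows around $0$ and $r$ have disjoint supports, and their contributions add. So, with probability close to one,

$$Z_\omega\le\frac{2+\epsilon}{\omega\sqrt{2n_s\kappa}}\qquad\text{for }C/r\le\omega\le\omega_0,\tag{15}$$

with a small $\omega_0$ independent of $r$. By Eq. (13), the other frequencies contribute $O(1)$ to $\Phi_\infty$.

For large $Q$, both $0$ and $r$ are regular with probability close to one. Equations (10), (14) and (15) then give $\Gamma/\ln r\to1/(\pi\sqrt{2n_s\kappa})$, which is the first part of (A). Since Eq. (14) fails with superpolynomially small probability, the first two statements of (B) follow as well.

For the upper bound in (C), take $Q=r^a$ and $\Omega=r^{-2a}$ in Eq. (10), with $0<a<1/2$. Equations (6) and (14) yield

$$g_1(r)\le r^{-a\zeta+o(1)}+r^{-(1-2a)/2K+o(1)}.$$

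We choose $a=1/(2K\zeta+2)$. If $K=0$, the second term decays faster than any power and we let $a\uparrow1/2$.

### Bose glass

Let $\zeta<1$. We take $h=1$ on $[-1,1]$, $h=0$ outside $[-r/2,r/2]$, and $h$ linear in $R(0,x)$ in between. Set

$$R_*=\min[R(-r/2,-1),R(1,r/2)].$$

Then $\mathcal A(h)\le2/R_*$ and $\mathcal C(h)\le r/2$. For $rR_*\ge4$, Eq. (8) gives

$$\Phi_1\ge\frac2\pi\int_0^1\frac{d\omega}{2/R_*+\omega^2r/2}\ge\frac12\sqrt{\frac{R_*}r}.\tag{16}$$

Letting $a\uparrow1/\zeta$ in Eq. (7) shows that $R_*\ge r^{1/\zeta-\epsilon}$ with probability tending to one. By Eq. (10), this is the lower bound on $\Gamma$ in (A).

Next take $a=1+\beta$, for which $1-a\zeta=\beta$ and $a(1-\zeta)=2\beta$. Then $R_*\ge r^{1+2\beta-\epsilon}$ except with probability $\exp(-r^{\beta-2\epsilon})$. Equations (10) and (16) now give the upper bound on $g_1^Q$ in (B).

For the opposite bounds, fix $\Lambda\ge1$. We call a regular point $x$ *good* if two conditions hold for all $1\le\ell\le r$:

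- $R(x-\ell-1,x+\ell+1)\le\Lambda\ell$;
- regular points fill at least half of $[x-\ell,x+\ell]$.

At a good point, use in Eq. (9) the average of $s_y$ over the regular $y$ in this interval. Each $s_y$ has a support of unit length, so $\mathcal B(s)\le C/\ell$. Also $|J|\le1$. If $0$ and $r$ are good, we therefore have

$$Z_\omega\le C\left[\Lambda\ell+1/(\ell\omega^2)\right].$$

We choose $\ell=1/(\omega\sqrt\Lambda)$ when this lies in $[1,r]$, and use Eq. (13) otherwise. Integrating over $\omega$ gives

$$\Gamma(0,r)\le C\sqrt\Lambda\,\ln r.\tag{17}$$

Let $\mathcal H$ be the event that $R(-4r,4r)\le\epsilon\Lambda r$ and that irregular points occupy a length at most $\epsilon r$ in $[-4r,4r]$. On $\mathcal H$, the Hardy–Littlewood maximal inequality shows that $x$ and $x+r$ are both good for all but a fraction $C\epsilon$ of $x\in[0,r]$. By stationarity,

$$P(0\text{ and }r\text{ are good})\ge(1-C\epsilon)P(\mathcal H).\tag{18}$$

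For large $Q$, Eq. (5) shows that the second condition in $\mathcal H$ fails with probability at most $e^{-cr/\ln r}$.

By Eq. (6), $\langle R(0,r)^s\rangle\le Cr$ for every $s<\zeta$. Thus $P(\mathcal H)\to1$ for $\Lambda=r^{1/\zeta-1+\epsilon}$, and Eqs. (17) and (18) complete the proof of (A).

The average is dominated by samples that lack the weakest links. Let $t=r^{1+\beta}$, and let $\mathcal E_t$ be the event that every unit cell meeting $[-4r,4r]$ has resistance at most $t$. Resistances increase with $V$, so G1 and Eq. (6) give

$$P(\mathcal E_t)\ge\exp\left[-r^{\beta+o(1)}\right],$$

$$\langle R(-4r,4r)\mid\mathcal E_t\rangle\le Cr\,\langle\min(R(0,1),t)\rangle\le r^{1+2\beta+o(1)}.$$

Since $\beta<1$, the probability $e^{-cr/\ln r}$ is negligible compared with $P(\mathcal E_t)$. Markov's inequality then gives $P(\mathcal H)\ge P(\mathcal E_t)/4$ for some $\Lambda=r^{2\beta+o(1)}$. Equations (17) and (18) yield $g_1^Q\ge\exp[-r^{\beta+o(1)}]$, which completes (B).

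## VI. Resonant wells

It remains to prove the lower bound in (C). We show that $\Gamma(0,r)\le C$ on an event of probability at least $r^{-C}$.

The mechanism is as follows. Consider an almost empty well behind thick barriers, with a level at a small energy $\delta$ above $\mu$. It transmits a mode of energy $E$ with the factor

$$f(E)=\frac\delta{\delta+E}.$$

Two wells with the same $\delta$ filter out all the modes that distinguish their positions.

### The configuration and its probability

Let $\delta=r^{-p}$, $\ell=4\ln(1/\delta)$ and $I=[a,b]=[-q\ell,\ell]$, with constants $p,q\ge1$ fixed below. Let $I'$ be the mirror image of $I$ about $r/2$, with inner end $b'=r-\ell$. The event $\mathcal E$ consists of the following conditions, the first two being imposed on both $I$ and $I'$.

1. $|V|\le C$ on a fixed neighborhood of $I$, which contains a deep cell near each end. Inside $I$, $V-\mu\ge2$ except in a well $|y|\le y_0$.
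2. The lowest Dirichlet eigenvalue $\lambda^0$ of $-\partial^2+V-\mu$ on $I$ satisfies $|\lambda^0-\delta|<\delta^2$.
3. $R(b,b')<1/\delta$.

The constants in condition 1 do not depend on $p$, $q$ or $r$. By Eq. (4), $a$, $b$ and $b'$ are regular with a fixed $Q$.

To estimate $P(\mathcal E)$, split the white noise into its restriction to a large fixed neighborhood of $I\cup I'$ and the independent remainder. By G2, applied to unit cells, the potential of the first part is everywhere smaller than $1/2$ in modulus with probability at least $r^{-C}$.

By G4, the potential of the second part has two properties with probability at least $1/2$:

- It is smaller than $1/2$ in modulus on the neighborhoods in condition 1.
- Every subinterval of $[b,b']$ of length $C\ln r$ contains a deep cell with a fixed margin, away from its ends, and the suprema of $|V|$ over its cells sum to $O(\ln r)$.

Now add a deterministic bounded profile $h$, made of a plateau on $I$ and on $I'$ and a Gaussian dip outside each end. It has $\|\hat h\|^2=O(\ln r)$ and enforces condition 1. Then subtract

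$$s\,e^{-y^2/2\eta^2}+s'e^{-(y-r)^2/2\eta^2},\qquad s,s'\in[0,s_{\max}].$$

Every point of $[b,b']$ remains within $O(\ln r)$ of a point where $n\ge1$. Integrating the bound (4) on $z$ gives $n\ge r^{-C_0}$ on $[b,b']$, with $C_0$ independent of $p$ and $q$. Condition 3 thus holds with $p=C_0+2$.

The level $\lambda^0$ is 1-Lipschitz in $s$. For a large fixed $s_{\max}$, it passes from above $2$ to below $0$. The effect of $s'$ on it is $O(e^{-cr^2})$. So condition 2 holds on a set of $(s,s')$ of area at least $c\delta^4$. By Fubini's theorem, some fixed $(s,s')$ puts the shifted potential in $\mathcal E$ with probability at least $r^{-C}$. Then G3 gives $P(\mathcal E)\ge r^{-C}$, with a larger $C$.

### The condensate in the well

Let $\varphi^0$ be the normalized eigenfunction belonging to $\lambda^0$. It is of order one in the well and bounded by $Ce^{-|y|}$. Pairing Eq. (1) with $\varphi^0$ and integrating by parts gives $\lambda^0\int\varphi^0\phi\le Ce^{-\ell}$. Hence $\phi\le C\delta^3$ in the well, by Eq. (4). In the barriers $\phi''\ge\phi$, so

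$$\phi(y)\le C\left(\delta^3e^{-|y|}+e^{-\mathrm{dist}(y,\partial I)}\right).\tag{19}$$

It follows that the lowest Dirichlet eigenvalue $\lambda$ of $A$ on $I$ is $\delta+O(\delta^2)$. Its eigenfunction $\varphi$ obeys the same bounds as $\varphi^0$.

For $\psi$ vanishing at $a$, $0$ and $b$, we have

$$\langle\psi,A\psi\rangle\ge\int\varphi^2[(\psi/\varphi)']^2\ge c\int_{\rm well}\psi^2,\qquad\langle\psi,A\psi\rangle\ge2\int\psi^2-C\int_{\rm well}\psi^2.$$

So the Dirichlet eigenvalues of $A$ on $[a,0]$ and $[0,b]$, and all but the first on $I$, exceed a constant $c$. They also satisfy $\lambda_k\ge(\pi k/|I|)^2-C$, so their inverses sum to $O(\ell)$.

Finally, $R(0,b)\le Ce^{C\ell}$ by Eq. (4), and $R(a,0)\ge ce^{q\ell}$ by Eq. (19). We fix $q$ so that $R(0,b)\le R(a,b)^{3/4}$.

### The modes in the well

Equation (2) implies $(-\mathcal L+E_j)w_j=-n\sigma_j$. Let $G_E=(A+E)^{-1}$ on $I$ with Dirichlet conditions, and $\mathcal G_E(x,y)=G_E(x,y)/[\phi(x)\phi(y)]$. Then

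$$w_j(0)=p_+(E_j)w_j(b)+p_-(E_j)w_j(a)-S_j,\qquad S_j=\int_I\mathcal G_{E_j}(0,y)\,n^2\sigma_j\,dy.\tag{20}$$

Here $p_\pm(E)$ are the values at $0$ of the homogeneous solutions equal to one at one end and to zero at the other. They decrease with $E$, and satisfy $p_+(0)+p_-(0)=1$ and $p_-(0)=R(0,b)/R(a,b)$.

We claim that $w_j(0)-f(E_j)w_j(b)$ is bounded in $\ell^2$. There are three terms to estimate.

*The filter.* The product formula for the Dirichlet solution gives

$$p_+(E)=p_+(0)\,\frac{\prod_k(1+E/\lambda_k[a,0])}{\prod_k(1+E/\lambda_k[a,b])},$$

and similarly for $p_-$. Thus $p_++p_-=\frac\lambda{\lambda+E}[1+O(\ell E)]$ for $E\le1/\ell$. Using monotonicity for larger $E$, we obtain

$$|p_++p_--f|\le C\ell\min(\delta,E).$$

Bessel's inequality gives $\sum_jE_j\nu_b(\theta_j)^2\le\mathcal B(s_b)$. Together with Eq. (12), this yields

$$\sum_j(p_++p_--f)^2w_j(b)^2\le C\ell^2\delta.$$

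*The outer end.* Equations (10) and (13) give $\Gamma(a,b)\le C\sqrt{R(a,b)}$. Hence $p_-(E_j)[w_j(a)-w_j(b)]$ has norm at most $CR(0,b)R(a,b)^{-3/4}\le C$.

*The source.* The inequality $\psi(y)^2\le\|\psi\|\,\|\psi'\|$ gives $\sqrt E\,G_E(0,0)\le C/\sqrt\delta$, while $G_0(0,0)\ge c/\delta$. The ratio $\mathcal G_E(0,y)/\mathcal G_E(0,0)$ decreases with $E$. Therefore

$$\sqrt E\,\mathcal G_E(0,y)\le C\mathcal G_0(0,y)\le C\mathcal G_0(y,y).$$

Since $\mathcal G_0(y,y)=R(a,y)R(y,b)/R(a,b)$ and the ends are regular, Eq. (11) gives

$$\sum_j\sigma_j(y)^2/E_j\le C[1+\mathcal G_0(y,y)].$$

Minkowski's inequality then yields

$$\|S\|\le C\int_I\phi\,G_0(y,y)\,[n+G_0(y,y)]^{1/2}\,dy.$$

The spectral gap gives $G_0(y,y)\le\varphi(y)^2/\lambda+C$. For $|y|\le\ell/2$ we have $\phi\le C\delta^2$ and $G_0\le C/\delta$, which contributes $O(\ell\sqrt\delta)$. Elsewhere $G_0\le C$, and $\int_I\phi\le C$ by Eq. (19). This proves the claim.

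The same estimate holds for $w_j(r)-f(E_j)w_j(b')$. Using $f^2\le\delta/E$ and Eq. (11), we conclude that on $\mathcal E$

$$\Gamma(0,r)\le C+C\delta\sum_j\frac{[w_j(b)-w_j(b')]^2}{E_j}\le C+C\delta\,[1+R(b,b')]\le C.$$

Thus $g_1(r)\ge e^{-Cg}P(\mathcal E)$, which completes (C).

## VII. Phase diagram

The stiffness $n_s$ is nondecreasing in $\mu$, and $U$ is strictly increasing. By Appendix A, $\zeta\to0$ as $\mu\to-\infty$ and $\zeta\to\infty$ as $\mu\to+\infty$. For every $\Delta$ and $\eta$ there is therefore a single superfluid threshold in $U$.

By (A) and (B), this is also the threshold for algebraic decay of the typical coherence and of $g_1^Q$. The equivalence holds along the whole boundary, from the white-noise to the Thomas–Fermi regime. Up to $o(1)$ in the exponents, the decay laws are:

| | Superfluid | Bose glass, $\zeta<1$ |
|---|---|---|
| typical $\gamma$ | $r^{-1/2K}$ | $\exp[-r^{(1-\zeta)/2\zeta}]$ |
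| $g_1^Q$ | $r^{-1/2K}$ | $\exp[-r^{(1-\zeta)/(1+\zeta)}]$ |
| $g_1$ | between $r^{-1/2K}$ and $r^{-1/(2K+2/\zeta)}$ | between $r^{-C}$ and $r^{-\zeta/2}$ |

The typical stretching exponent equals one only at $\zeta=1/3$, and neither average is exponential. Both stretching exponents vanish as $\zeta\to1$. Since $\Gamma$ does not depend on $g$ at fixed $\mu$, the typical coherence length in the glass grows as $g^{-2\zeta/(1-\zeta)+o(1)}$ for $g\to0$.

The configurations of Sec. VI are unlikely to occur in simulations of accessible size, so (C) does not conflict with the finite-size data of Ref. [5]. It does show that $g_1$ cannot define the phases in the thermodynamic limit. Averaging $\ln\gamma$ over regular points, or using $g_1^Q$, avoids these configurations.

## VIII. Conclusions

We have obtained the decay of coherence in both phases of the mean-field disordered Bose gas, and proved that its typical value locates the same transition as the superfluid fraction. In the glass, the typical coherence is set by the weakest links of a sample. The average over regular points is set by samples that lack these links, and the unrestricted average by resonant wells.

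These are statements about Eq. (3). That formula neglects phase slips and is not a controlled approximation in nearly empty wells, so we make no claim about the asymptotics of the exact quantum ground state. The exact power in (C) remains open, as does the precise law when $\zeta=1$ and $n_s=0$.

## Appendix A: Weak-link exponent

The origin of the power law in long barriers was identified in Ref. [10], and related large deviations of the linear problem appear in Ref. [20]. We give a self-contained proof of the bounds we need.

Solve $y''=(V-\mu)y$ with $y(a)=1$ and $y'(a)=0$. Set $F(a,b)=y(b)$ if $y>0$ on $[a,b]$ and $y'(b)\ge0$, and $F=0$ otherwise. Define

$$\Pi(\ell,S)=P\left(F(0,\ell)\ge e^S\right),\qquad\zeta=\inf_{\ell,S>0}\frac{-\ln\Pi(\ell,S)}S.$$

Comparison of Riccati equations shows that $F$ increases with $V-\mu$ and that $F(a,c)\ge F(a,b)F(b,c)$. By G1, $\Pi(N\ell,NS)\ge\Pi(\ell,S)^N$, so the infimum may be restricted to large $S$. The event $V>\mu+1$ on $[0,1]$ shows that $\zeta<\infty$. The event $V>\mu/2$ on $[0,1]$ shows that $\zeta\to0$ as $\mu\to-\infty$.

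If $F(0,\ell)\ge e^S$, there is no deep cell in $[0,\ell]$. Integrating the Riccati equation also gives $\int_0^\ell V\ge\mu\ell+S^2/\ell$. With $D=\sqrt{2\pi}\Delta^2\eta$, this yields

$$\Pi\le\min\left\{Ce^{-c\ell},\ \exp\left[-(\mu\ell+S^2/\ell)_+^2/2D\ell\right]\right\}.$$

Using the second bound for small $\ell/S$ and the first otherwise gives $\zeta>0$. For $\mu>0$, optimizing the second gives $\zeta\ge8\mu^{3/2}/(3\sqrt3D)$.

*Proof of Eq. (6).* Except with probability $e^{-cS^2}$, we have $|V|\le S$ on $[-2S^2,2S^2]$, and there is a deep cell on each side of the origin within distance $S^2$. Suppose that in addition $n(0)<e^{-S}$.

In the component of $\{n<S^{-3}\}$ containing the origin, $\ln\phi$ drops by one from each end within a length $S^2$. By Eq. (4) there are grid points $a<0<b$ in $S^{-4}\mathbb Z$ such that

- $z(a)\le-S^{-2}/2$ and $z(b)\ge S^{-2}/2$;
- $n(a),n(b)\ge S^{-3}/10$;
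- $n\le2S^{-3}$ on $[a,b]$.

The function

$$y(x)=\frac{\phi(x)}{\phi(a)}\left[1+n(a)|z(a)|R(a,x)\right]$$

solves $y''=(V-\mu+n)y$, with $y(a)=1$, $y'(a)=0$ and $y'(b)>0$. Equation (4) gives $R(a,b)\ge ce^S/\sqrt S$, so $y(b)\ge e^SS^{-6}$.

Hence $F(a,b)\ge e^SS^{-6}$ for the potential $V+2S^{-3}$. By G3 and the definition of $\zeta$, this has probability at most $e^{-(\zeta-o(1))S}$. There are polynomially many pairs $(a,b)$, so the same bound holds for $P(n(0)<e^{-S})$. On the event considered, $\ln n$ varies by $O(\sqrt S)$ over $[-1,1]$, and Eq. (6) follows.

*Proof of Eq. (7).* Repeating a nearly optimal block gives $P(F(0,b)\ge t)\ge t^{-\zeta-\epsilon'}$ for any $\epsilon'>0$ and large $t$, with $b=O(\ln t)$. On this event $(\phi y'-y\phi')'=-n\phi y\le0$, and therefore

$$t\le\phi(0)\phi(b)\left[1/n(0)+|z(0)|R(0,b)\right].$$

If also $|V|\le\ln t$ near $[0,b]$, Eq. (4) gives $R(0,b)\ge t/\ln^2t$.

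Now impose $F\ge t$ for the potential $V_0-1/r$, together with $|V_0|\le\ln t-1$ near the interval. By G3 and G4, this has probability at least $t^{-\zeta-2\epsilon'}$. When $|V-V_0|\le1/r$, it implies the same bound on $R$. The interval $[0,r]$ contains of order $r/\ln r$ independent trials of this kind, and the Chernoff bound gives Eq. (7).

## Appendix B: Compressibility

We follow the standard subadditive approach to homogenization [21]. As functions of $|I|=\ell$, $\langle\kappa_I^N\rangle$ is subadditive and $\langle\kappa_I^D\rangle$ is positive and superadditive. Both have limits per unit length.

The free maximizer $s$ has $\mathcal B(s)\le\ell/2$. With probability tending to one, there are $\sqrt\ell$ cells with regular centers within $O(\sqrt\ell)$ of each end. One cell at each end carries an energy at most $\sqrt\ell/2$. Cutting $s$ off in these two cells costs $O(\sqrt\ell)$, because the integrand defining $\kappa_I$ never exceeds $1/2$. The two limits therefore coincide.

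The common limit is both an infimum and a supremum of continuous functions of $\mu$, so it is continuous. On the ring, Eq. (1) gives $(-\mathcal L+2n)\partial_\mu\ln\phi=1$. Hence $\partial_\mu\int n=2\mathcal C(1)$, which lies between $\sum_I\kappa_I^D$ and $\sum_I\kappa_I^N$. We average, integrate over $\mu$, and let $L$ and then $\ell$ tend to infinity. This identifies the limit with $dU/d\mu$.
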